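\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\mathcal{S}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\bn}{{\bf n}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the presentation for\\ the singular part of the Brauer monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Maltcev and
Mazorchuk which presents the singular part of the Brauer monoid by
idempotent generators and relations. The proof rests on the observation
that three of the relations are the defining relations of the symmetric
group in disguise. As an application we count the classes of connected
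sequences of two-element subsets without appealing to the presentation
theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Brauer monoid $\B_n$ comes from Brauer's work \cite{Br} on the
invariant theory of classical groups. Its group of units is the symmetric
group $\Sym_n$, and the remaining elements form a semigroup
$\B_n\setminus\Sym_n$, called the \emph{singular part}. A presentation of
the whole monoid, such as the one in \cite{KM}, has transpositions among
its generators. In the singular part these are not available, and all
permuting of strands has to be done by non-invertible elements.

Maltcev \cite{Mal} showed that $\B_n\setminus\Sym_n$ is generated by
$\binom n2$ idempotents, and Maltcev and Mazorchuk \cite{MM} found defining
relations for them. To prove that the relations are complete, they compare
Green's relations of the abstractly defined semigroup with those of $\B_n$,
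find generators for one maximal subgroup, verify the Coxeter relations for
these generators, and then bound the orders of the other maximal subgroups
by induction on the corank. For the singular part of the partition monoid,
a long original proof was later replaced by a short one, see \cite{East}.
For the Brauer monoid we know of no proof other than that in \cite{MM}.

In this paper we prove the theorem of \cite{MM}, stated below as
Theorem~\ref{th:main}, for all $n$ and with the original relations. We use
neither Green's relations nor maximal subgroups, and no result is quoted
without proof. The main point is that the relations \eqref{R3}, \eqref{R4}
and \eqref{R5} match, one for one, the relations in a presentation of
$\Sym_n$. This attaches to every permutation a well-defined element of the
abstract semigroup. The relations \eqref{R6} and \eqref{R7} say how a
generator moves past such an element, and a normal form follows. The
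notation is fixed in Section~\ref{sec:definition}, the presentation of
$\Sym_n$ is proved in Section~\ref{sec:symmetric}, and the theorem in
Section~\ref{sec:main}. Section~\ref{sec:application} contains a
combinatorial application.

Several ingredients are borrowed. The presentation of $\Sym_n$ is a variant
of Carmichael's presentation of the alternating group (see \cite{Car} and
\cite[Section~3]{GKKL}), and we prove it by coset enumeration in the manner
of \cite{TC}. Showing that a word is well defined by letting a group act on
a set is a standard device. Writing an element as a product of a connected
word and commuting generators is an idea from \cite[Section~4]{MM}; here
the connected word is indexed by a permutation. Finally,
Proposition~\ref{pr:lift} is an algebraic relative of the simple
connectivity of the discretized configuration space of $n-2$ labelled
points in a simplex with $n$ vertices, for which see \cite{AGH}.

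\section{Preliminaries about $\B_n$}\label{sec:definition}

We assume $n\geq 2$, since the singular part of $\B_1$ is empty. Let
$\bn=\{1,\dots,n\}$ and let $\bn'=\{1',\dots,n'\}$ be a disjoint copy of
$\bn$. An element of $\B_n$ is a partition of $\bn\cup\bn'$ into blocks of
size two, drawn as a diagram with $\bn$ on the left and $\bn'$ on the right.
To multiply two diagrams, one glues the right side of the first to the left
side of the second, follows the resulting paths and discards closed loops.
Blocks inside $\bn$ are \emph{left brackets}, blocks inside $\bn'$ are
\emph{right brackets}, and the other blocks are \emph{lines}. A product
keeps all left brackets of its first factor.

Permutations act on the right and are multiplied from left to right. We
identify $\pi\in\Sym_n$ with the diagram whose blocks are $\{x,(x\pi)'\}$,
$x\in\bn$. Thus $\Sym_n$ consists of the diagrams without brackets.

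A \emph{pair} is a two-element subset of $\bn$. For a pair $a=\{i,j\}$, the
\emph{atom} $\sigma_a=\sigma_{i,j}$ is the diagram with brackets $\{i,j\}$,
$\{i',j'\}$ and lines $\{x,x'\}$, $x\notin a$. Atoms are idempotent, and
atoms of disjoint pairs commute. For $\pi\in\Sym_n$ and distinct $i,j,k$ one
reads off from the diagrams that
\begin{equation}\label{eq:atoms}
\pi\sigma_{a\pi}=\sigma_a\pi,\qquad
\sigma_{i,j}\,(i\;j)=\sigma_{i,j},\qquad
\sigma_{i,j}\sigma_{j,k}=\sigma_{i,j}\,(i\;k).
\end{equation}

A \emph{matching} is a non-empty set $L$ of mutually disjoint pairs. Put
$\sigma_L=\prod_{a\in L}\sigma_a$. Let $W_L$ be the group of all
$\rho\in\Sym_n$ which permute the pairs of $L$ and fix every point not
covered by $L$. This group is transitive on the covered points.

\begin{lemma}\label{lm:diagrams}
\begin{enumerate}[(i)]
\item\label{d1} The elements of $\B_n\setminus\Sym_n$ are the products
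$\sigma_L\pi$, where $L$ is a matching and $\pi\in\Sym_n$. The set of left
brackets of $\sigma_L\pi$ is $L$.
\item\label{d2} $\sigma_L\theta=\sigma_L\pi$ if and only if
$\theta\in W_L\pi$.
\item\label{d3} If $\{1,2\}\in L$, then $W_L$ is generated by $(1\;2)$ and
the permutations $(1\;x)(2\;y)$, where $\{x,y\}$ is another pair of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks of $\sigma_L\pi$ are $a$ and $(a\pi)'$ for $a\in L$, and
$\{x,(x\pi)'\}$ for $x$ not covered by $L$. This gives \eqref{d2}. It also
gives \eqref{d1}, because a diagram has equally many left and right
brackets. The permutation $(1\;x)(2\;y)$ interchanges $\{1,2\}$ with
$\{x,y\}$ and conjugates $(1\;2)$ to $(x\;y)$. So the subgroup generated by
the elements in \eqref{d3} induces all permutations of the set $L$ and
contains the kernel of the action of $W_L$ on $L$. Hence it is $W_L$.
\end{proof}

\section{A presentation for $\Sym_n$}\label{sec:symmetric}

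Let $G_n$ be the group with generators $c,r_3,\dots,r_n$ and relations
\begin{equation}\label{eq:group}
c^2=r_x^2=1,\qquad r_xcr_x=q_x,\qquad q_yr_x=r_xq_y\quad(x\neq y),
\end{equation}
where $q_x$ is an abbreviation for $cr_xc$. In terms of $z_x=cr_x$, the last
two families are Carmichael's relations $z_x^3=(z_xz_y)^2=1$.

\begin{lemma}\label{lm:group}
There is an isomorphism $G_n\to\Sym_n$ with $c\mapsto(1\;2)$,
$r_x\mapsto(1\;x)$ and $q_x\mapsto(2\;x)$.
\end{lemma}

\begin{proof}
These transpositions generate $\Sym_n$ and satisfy \eqref{eq:group}, so it
is enough to show that $|G_n|\leq n!$. This is clear for $n=2$. For
$n\geq3$ the subgroup $H=\langle c,r_3,\dots,r_{n-1}\rangle$ is a quotient
of $G_{n-1}$. By induction we need only show that its index is at most $n$.

Put $K=Hr_n$. Then $Kq_x=K$ for all $x$. Indeed, for $x<n$ the element
$q_x$ lies in $H$ and commutes with $r_n$, while $r_nq_n=cr_n$. Consider
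the list of $n$ cosets
\[
K,\quad Kc,\quad Kr_3,\ \dots,\ Kr_n=H.
\]
Under right multiplication, $c$ interchanges $K$ and $Kc$, and $r_x$
interchanges $K$ and $Kr_x$. Further, for $x\neq y$,
\[
(Kc)r_x=Kq_xc=Kc,\quad (Kr_x)c=Kq_xr_x=Kr_x,\quad (Kr_x)q_y=Kq_yr_x=Kr_x.
\]
By the last two equalities, $r_y=cq_yc$ also fixes $Kr_x$. Thus every
generator permutes the cosets on the list, and so there are no other cosets.
\end{proof}

\section{Main result}\label{sec:main}

Let $T$ be the semigroup with generators $\tau_{i,j}$, for distinct
$i,j\in\bn$, and the following relations, in which different letters denote
different indices:
\begin{align}
\tau_{i,j}&=\tau_{j,i};\tag{R1}\label{R1}\\
\tau_{i,j}^2&=\tau_{i,j};\tag{R2}\label{R2}\\
\tau_{i,j}\tau_{j,k}\tau_{k,l}&=\tau_{i,j}\tau_{i,l}\tau_{k,l};\tag{R3}\label{R3}\\
\tau_{i,j}\tau_{i,k}\tau_{j,k}&=\tau_{i,j}\tau_{j,k};\tag{R4}\label{R4}\\
\tau_{i,j}\tau_{j,k}\tau_{i,j}&=\tau_{i,j};\tag{R5}\label{R5}\\
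\tau_{i,j}\tau_{k,l}\tau_{i,k}&=\tau_{i,j}\tau_{j,l}\tau_{i,k};\tag{R6}\label{R6}\\
\tau_{i,j}\tau_{k,l}&=\tau_{k,l}\tau_{i,j}.\tag{R7}\label{R7}
\end{align}
We use \eqref{R1} without comment and write $\tau_a=\tau_{i,j}$ for
$a=\{i,j\}$.

The atoms satisfy these relations. Indeed, by \eqref{eq:atoms}, in
\eqref{R3}--\eqref{R6} both sides become $\sigma_{i,j}(i\;k)(j\;l)$,
$\sigma_{i,j}(i\;k)$, $\sigma_{i,j}$ and $\sigma_{i,j}\sigma_{k,l}(i\;l)$
respectively. So $\tau_a\mapsto\sigma_a$ defines a homomorphism
$\varphi:T\to\B_n\setminus\Sym_n$.

\begin{theorem}[Maltcev and Mazorchuk]\label{th:main}
The homomorphism $\varphi$ is bijective. That is, \eqref{R1}--\eqref{R7}
are defining relations for $\B_n\setminus\Sym_n$.
\end{theorem}

The proof consists of one proposition and three lemmas. We think of
$\pi\in\Sym_n$ as the list $(1\pi,2\pi,\dots,n\pi)$, so that $(x\;y)\pi$ is
obtained from $\pi$ by interchanging the entries in places $x$ and $y$. The
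first two entries determine the generator
\[
\tau(\pi)=\tau_{1\pi,2\pi}.
\]
Call a transposition \emph{admissible} if it moves $1$ or $2$. Start from
the list $(1,2,\dots,n)$, rearrange it by admissible transpositions, and
multiply the generators $\tau(\pi)$ of all the lists met on the way. The
next statement says that the product depends only on the final list.

\begin{proposition}\label{pr:lift}
There is a map $F:\Sym_n\to T$ such that
\begin{equation}\label{eq:F}
F(\id)=\tau_{1,2}\qquad\text{and}\qquad F(s\pi)=F(\pi)\,\tau(s\pi)
\end{equation}
for all $\pi\in\Sym_n$ and all admissible $s$. Moreover,
$\varphi(F(\pi))=\sigma_{1,2}\pi$.
\end{proposition}

\begin{proof}
Let $X=\{(w,\pi)\in T\times\Sym_n:\ w\tau(\pi)=w\}$. By \eqref{R2}, every
admissible $s$ defines a map
\[
X\to X,\qquad (w,\pi)\mapsto\bigl(w\tau(s\pi),\,s\pi\bigr).
\]
Denote the maps defined by $(1\;2)$, $(1\;x)$ and $(2\;x)$, where $x\geq3$,
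by $C$, $R_x$ and $Q_x$. We claim that they satisfy the relations
\eqref{eq:group}. Since $\tau((1\;2)\pi)=\tau(\pi)$, the map $C$ does not
change the first coordinate. Hence $C^2=\id$ and $CR_xC=Q_x$.

The other relations hold in the second coordinate, because they hold in
$\Sym_n$. For the first coordinate, take $(w,\pi)\in X$ and let $i,j,k,l$ be
the entries of $\pi$ in places $1,2,x,y$. As $w=w\tau_{i,j}$, the three
relations, with maps composed from right to left, read as follows:
\[
\begin{array}{lrcll}
R_xR_x=\id:& w\tau_{j,k}\tau_{i,j}&=&w&\text{(by \eqref{R5})},\\[2pt]
R_xCR_x=Q_x:& w\tau_{j,k}\tau_{i,k}&=&w\tau_{i,k}&\text{(by \eqref{R4})},\\[2pt]
Q_yR_x=R_xQ_y:\quad& w\tau_{j,k}\tau_{k,l}&=&w\tau_{i,l}\tau_{k,l}\quad&\text{(by \eqref{R3})}.
\end{array}
\]
This proves the claim. By Lemma~\ref{lm:group}, our maps extend to a left
action of $\Sym_n$ on $X$. The image of $(\tau_{1,2},\id)$ under $\pi$ has
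second coordinate $\pi$, and we define $F(\pi)$ to be its first coordinate.
Then \eqref{eq:F} holds.

The formula $\varphi(F(\pi))=\sigma_{1,2}\pi$ is true for $\pi=\id$. It
passes from $\pi$ to $s\pi$ because, by \eqref{eq:atoms},
\[
\sigma_{1,2}\,\pi\,\sigma_{\{1,2\}s\pi}
=\sigma_{1,2}\,\sigma_{\{1,2\}s}\,\pi=\sigma_{1,2}\,s\pi.\qedhere
\]
\end{proof}

Since $(F(\pi),\pi)\in X$, we also have
\begin{equation}\label{eq:flip}
F((1\;2)\pi)=F(\pi)\tau(\pi)=F(\pi).
\end{equation}

\begin{lemma}\label{lm:slide}
If the pair $b$ is disjoint from $\{1,2\}$, then
$\tau_bF(\pi)=F(\pi)\tau_{b\pi}$ for all $\pi\in\Sym_n$.
\end{lemma}

\begin{proof}
For $\pi=\id$ this is \eqref{R7}. The transpositions $s=(1\;x)$, $x\geq2$,
generate $\Sym_n$, and $F(s\pi)=F(\pi)\tau(\pi)\tau(s\pi)$. To pass from
$\pi$ to $s\pi$ it is therefore enough to check that
\[
\tau_{b\pi}\,\tau(\pi)\,\tau(s\pi)=\tau(\pi)\,\tau(s\pi)\,\tau_{bs\pi}.
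\]
If $x\notin b$, then $bs=b$ and this follows from \eqref{R7}. If
$b=\{x,y\}$, let $i,j,k,l$ be the entries of $\pi$ in places $1,2,x,y$. The
required equality is
$\tau_{k,l}\tau_{i,j}\tau_{j,k}=\tau_{i,j}\tau_{j,k}\tau_{i,l}$. Applying
\eqref{R7} to each side turns it into
$\tau_{i,j}\tau_{k,l}\tau_{j,k}=\tau_{i,j}\tau_{i,l}\tau_{j,k}$, which is
\eqref{R6} with $i$ and $j$ interchanged.
\end{proof}

For a matching $L$ containing $\{1,2\}$ and for $\pi\in\Sym_n$ put
\[
\tau_L=\prod_{a\in L}\tau_a,\qquad F_L(\pi)=\tau_LF(\pi).
\]
By \eqref{R7} and \eqref{R2}, the order of the factors in $\tau_L$ does not
matter, and $\tau_a\tau_L=\tau_L\tau_a=\tau_L$ for $a\in L$. By
Proposition~\ref{pr:lift},
\begin{equation}\label{eq:image}
\varphi(F_L(\pi))=\sigma_L\pi.
\end{equation}

\begin{lemma}\label{lm:invariant}
$F_L(\rho\pi)=F_L(\pi)$ for all $\rho\in W_L$ and $\pi\in\Sym_n$.
\end{lemma}

\begin{proof}
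It suffices to treat the generators of $W_L$ from
Lemma~\ref{lm:diagrams}\eqref{d3}. For $(1\;2)$ use \eqref{eq:flip}. Let
$\rho=(2\;y)(1\;x)$, where $\{x,y\}\in L$, and let $j,k,l$ be the entries of
$\pi$ in places $2,x,y$. Lemma~\ref{lm:slide} gives
$F_L(\pi)=\tau_L\tau_{x,y}F(\pi)=F_L(\pi)\tau_{k,l}$. Using \eqref{eq:F}
twice and then \eqref{R5}, we get
\[
F_L(\rho\pi)=F_L(\pi)\tau_{j,k}\tau_{k,l}
=F_L(\pi)\tau_{k,l}\tau_{j,k}\tau_{k,l}
=F_L(\pi)\tau_{k,l}=F_L(\pi).\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:normal}
Every element of $\tau_{1,2}T$ has the form $F_L(\pi)$.
\end{lemma}

\begin{proof}
The element $\tau_{1,2}$ has this form. So it is enough to show that
$F_L(\pi)\tau_a$ has this form for every pair $a$. Write $a=b\pi$.

{\bf Case~1:} no point of $b$ is covered by $L$. Then, by
Lemma~\ref{lm:slide},
\[
F_L(\pi)\tau_a=\tau_L\tau_bF(\pi)=F_{L\cup\{b\}}(\pi).
\]

{\bf Case~2:} some point $z\in b$ is covered by $L$. Choose $\rho\in W_L$
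with $2\rho=z$. By Lemma~\ref{lm:invariant} we may replace $\pi$ by
$\rho\pi$, and after this $a=\{x\pi,2\pi\}$ for some $x\neq2$. If $x=1$,
then $F_L(\pi)\tau_a=F_L(\pi)$ by \eqref{eq:flip}. Otherwise
$F_L(\pi)\tau_a=F_L((1\;x)\pi)$ by \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The relations of $T$ are invariant under renumbering the points, and
$\varphi$ commutes with renumbering. So we may move any one chosen pair to
$\{1,2\}$.

By Lemma~\ref{lm:diagrams}\eqref{d1}, each singular diagram has the form
$\sigma_L\pi$. We may assume that $\{1,2\}\in L$, and then the diagram lies
in the image of $\varphi$ by \eqref{eq:image}. Thus $\varphi$ is surjective.

Next, $\tau_aw=w$ whenever $a$ is a left bracket of $\varphi(w)$. Indeed, we
may assume that $w$ begins with $\tau_{1,2}$. Then $w=F_L(\pi)$ by
Lemma~\ref{lm:normal}, we have $a\in L$ by \eqref{eq:image}, and
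$\tau_a\tau_L=\tau_L$.

Now let $\varphi(v)=\varphi(w)$. This diagram has a left bracket, which we
may assume to be $\{1,2\}$. By the previous paragraph $v,w\in\tau_{1,2}T$.
Hence $v=F_M(\theta)$ and $w=F_L(\pi)$ by Lemma~\ref{lm:normal}, and
$\sigma_M\theta=\sigma_L\pi$ by \eqref{eq:image}. Lemma~\ref{lm:diagrams}
gives $M=L$ and $\theta\in W_L\pi$. So $v=w$ by Lemma~\ref{lm:invariant}.
\end{proof}

In particular, we have reproved that the atoms generate
$\B_n\setminus\Sym_n$. None of them can be omitted: a product equal to
$\sigma_a$ has $a$ as its only left bracket, and so begins with $\sigma_a$.

\section{A combinatorial application}\label{sec:application}

As in \cite{MM}, call a word $\tau_{a_1}\cdots\tau_{a_m}$, or the sequence
of pairs $a_1,\dots,a_m$, \emph{connected} if any two consecutive pairs
intersect. The relations \eqref{R2}--\eqref{R5} preserve connectedness, as
well as the first and the last pair. Two connected sequences are
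\emph{equivalent} if these relations transform one into the other. Maltcev
and Mazorchuk deduce the following count from their theorem, and raise the
question of a combinatorial proof \cite[Section~5.1]{MM}. It can be read
off from Proposition~\ref{pr:lift} alone.

\begin{corollary}\label{cor:count}
For any pairs $a$ and $b$ there are exactly $(n-2)!$ classes of connected
sequences which begin with $a$ and end with $b$. The total number of classes
is $\frac14n(n-1)\,n!$.
\end{corollary}

\begin{proof}
We may assume that $a=\{1,2\}$. The proof of Proposition~\ref{pr:lift} uses
only \eqref{R1}--\eqref{R5}, so it is valid in the semigroup defined by
these relations. The pairs which intersect $a\pi$ are exactly the pairs
$as\pi$ with $s$ admissible. Hence, by \eqref{eq:F}, the classes in question
are the elements $F(\pi)$ with $a\pi=b$. There are $2(n-2)!$ such
permutations $\pi$. We have $F((1\;2)\pi)=F(\pi)$ by \eqref{eq:flip}, and
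there are no other coincidences, by the formula
$\varphi(F(\pi))=\sigma_{1,2}\pi$ and Lemma~\ref{lm:diagrams}\eqref{d2}.
This leaves $(n-2)!$ classes. Multiplying by $\binom n2^2$ gives the total.
\end{proof}

\end{document}
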